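# Strategyproofness and Efficiency of Allocations without Money

Claude

*Autonomous unpublished manuscript*

**Abstract.** Divisible goods are to be shared, without payments, among agents with private additive valuations. Guo and Conitzer (2010) asked what fraction of the optimal welfare a strategyproof mechanism can guarantee to two agents. For an unrestricted number of goods, the best guarantee known to us is $0.678$. We show that the answer is exactly $2\sqrt2-2\approx0.828$, whether or not goods may be discarded. The same constant is optimal for Nash and egalitarian welfare. The optimal mechanism has a closed form. It arises by integrating an oriented identification function over a set, following the construction of scores for set-valued risk measures by Fissler, Hlavinová and Rudloff (2019). For $n$ agents, we show that the optimal fraction is $(2+o(1))/\sqrt n$.

## 1 Introduction

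### 1.1 Allocation without money

When payments are allowed, a second-price auction gives each good to the agent who values it most, and nobody gains by lying. Without payments, incentives must be provided through the goods themselves, and some welfare is lost. Guo and Conitzer (2010) proposed to measure this loss in the worst case. Each agent has an additive valuation, normalised to total value one. The *ratio* of a mechanism is the fraction of the optimal total utility that it secures on every input.

Their main case is that of two agents, where equal division has ratio $1/2$. For two goods they found a strategyproof mechanism with ratio $0.828$. However, the ratio of their family of increasing-price mechanisms falls to $1/2$ as the number of goods grows. Han, Su, Tang and Zhang (2011) proved the same for all swap-dictatorial mechanisms, in which a randomly chosen agent picks from a fixed menu.

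Cole, Gkatzelis and Goel (2013a) were the first to beat $1/2$ for arbitrarily many goods. They reached $2/3$, and Cheung (2016) raised this to $0.67776$. Both mechanisms discard part of the goods. For two goods, Cheung also obtained the ratio $5/6$, along with computer-assisted upper bounds of essentially $5/6$ if everything must be allocated and about $0.864$ otherwise. To our knowledge these are the best bounds available, and no mechanism that allocates everything was known to stay above $1/2$ by a fixed margin.

For $n$ agents, Han et al. (2011) gave the upper bound $4/\sqrt n$. The Partial Allocation mechanism of Cole, Gkatzelis and Goel (2013b), combined with the welfare bound for proportional fairness of Bertsimas, Farias and Trichakis (2011), gives the lower bound $(2/\mathrm e-o(1))/\sqrt n$.

### 1.2 Consistent scores and mixture representations

A normalised valuation is a probability vector, and the utility of a bundle is an expectation under it. Strategyproofness therefore says that each agent's bundle is a consistent score for her report. Freeman, Pennock and Vaughan (2019) developed this correspondence. The difficulty is that the scores of the agents must be non-negative and add up to at most one for every good.

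We use a construction from the evaluation of set-valued forecasts. Fissler, Hlavinová and Rudloff (2019, Section 3.2) consider sets whose elements $k$ are recognised by the sign of an expectation $\bar V(k,F)$. Such a function $V$ is an *oriented identification function*. Integrating it over the reported set yields a consistent score, for any choice of the integrating measure. This extends the mixture representations of Ehm, Gneiting, Jordan and Krüger (2016).

In their Section 5.2, on Expected Shortfall, $V$ also depends on an auxiliary report which the forecaster wants to optimise, as in Fissler and Ziegel (2016). That is the version we need. Our auxiliary report is a bet against the opponent's valuation. Our set consists of the fees at which this bet is worth taking. We then choose the integrating measure so that the two agents' scores cancel.

### 1.3 Contributions and organisation of the paper

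After fixing notation in Section 2, we solve the two-agent problem in Section 3. Theorem 3.2 gives a strategyproof mechanism that allocates everything and has welfare $1+d^2$, where $d$ is the total variation distance between the valuations. The optimal welfare is $1+d$. Theorem 3.3 shows that, with sufficiently many goods, the guarantee $1+d^2$ cannot be improved near any value of $d$, even by discarding goods. The optimal ratio $2\sqrt2-2$ follows in Corollary 3.4.

Section 4 determines the optimal ratio for $n$ agents up to a factor $1+o(1)$. Section 5 contains examples, and Section 6 lists the remaining questions. The proofs are in the Appendix and do not depend on the results quoted above.

## 2 Notation and terminology

### 2.1 Mechanisms and their ratios

There are $n$ agents and one unit of each good $y\in\{1,\dots,m\}$. A *valuation* is a probability vector $p$ on the goods, and a *bundle* is a vector $x\in[0,1]^m$. The utility of $x$ is $p\cdot x$. An *allocation* consists of bundles $x_1,\dots,x_n$ with $\sum_i x_i\le1$ componentwise. A *mechanism* $M$ maps each profile $(p_1,\dots,p_n)$ to an allocation $(M_1,\dots,M_n)$. It is *full* if $\sum_iM_i=1$ at every profile. No regularity of $M$ is assumed.

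**Definition 2.1.**

(i) $M$ is *strategyproof* if $p_i\cdot M_i(p_i,p_{-i})\ge p_i\cdot M_i(p_i',p_{-i})$ for all $i$, $p_i$, $p_i'$ and $p_{-i}$.

(ii) Write $u_i=p_i\cdot M_i(p_1,\dots,p_n)$ and $\mathrm{OPT}=\sum_y\max_ip_i(y)$. The *ratio* of $M$ is the infimum of $\sum_iu_i/\mathrm{OPT}$ over all profiles.

Let $\rho(n,m)$ be the supremum of the ratios of strategyproof mechanisms, and let $\rho^{\rm full}(n,m)\le\rho(n,m)$ be the supremum over the full ones. A mechanism can be applied to fewer goods by padding the valuations with zeros. Hence both quantities are non-increasing in $m$. We denote their limits by $\rho(n)$ and $\rho^{\rm full}(n)$.

Averages of strategyproof mechanisms are strategyproof. If shares are read as probabilities, the model also covers randomised mechanisms for indivisible goods that are truthful in expectation.

### 2.2 Profiles of two agents

For two agents we write $(p,q)$ for the profile and put
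$$
d(p,q)=\sum_y\big(p(y)-q(y)\big)^+,\qquad e_{p,q}=\mathbf 1\{p>q\}+\tfrac12\mathbf 1\{p=q\}.
$$
The vector $e_{p,q}$ is the Scheffé test between $p$ and $q$. We have $d(q,p)=d(p,q)$, $e_{q,p}=1-e_{p,q}$, $\mathrm{OPT}=1+d(p,q)$, and
$$
d(p,q)=(p-q)\cdot e_{p,q}=\max_{e\in[0,1]^m}(p-q)\cdot e. \tag{2.1}
$$

**Definition 2.2.** The profile $(p,q)$ is a *mirror profile* if $p=q\circ s$ for a permutation $s$ of the goods with $s\circ s=\mathrm{id}$.

At a mirror profile, $e_{q,p}=e_{p,q}\circ s$. The allocation $(e_{p,q},e_{q,p})$ then gives each agent the utility $(1+d(p,q))/2$.

## 3 Main results

### 3.1 Possibility results and mixture representation

Fix the opponent's valuation $q$. For $k\in[0,1]$ and $e\in[0,1]^m$, let
$$
V_q(k,e,y)=e(y)-q\cdot e-k. \tag{3.1}
$$
This is the change in an agent's share of good $y$ if she buys the bundle $e$ at its value to the opponent plus a fee $k$, paying with an equal amount of every good.

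For $e=e_{p,q}$, the expectation of (3.1) under $p$ is $d(p,q)-k$. It is non-negative exactly when $k\in[0,d(p,q)]$, which is the orientation property. Given a finite Borel measure $\pi$ on $[0,1]$, we score a Borel set $A\subseteq[0,1]$ and a bundle $e$ by
$$
S_{q,\pi}(A,e,y)=\int_AV_q(k,e,y)\,\pi(\mathrm dk).
$$
Larger scores are better. We write $\bar S_{q,\pi}(A,e,p)$ for the expectation under $p$.

**Proposition 3.1.** *Let $(p,q)$ be a profile and $d=d(p,q)$.*

*(i) For all $A$ and $e$, we have $\bar S_{q,\pi}(A,e,p)\le\bar S_{q,\pi}([0,d],e_{p,q},p)$.*

*(ii) For every good $y$,*
$$
S_{q,\pi}([0,d],e_{p,q},y)+S_{p,\pi}([0,d],e_{q,p},y)=\int_{[0,d]}(d-2k)\,\pi(\mathrm dk). \tag{3.2}
$$

*(iii) The right-hand side of (3.2) vanishes for all $d\in[0,1]$ if and only if $\pi$ is a multiple of Lebesgue measure.*

We therefore take $\pi$ to be Lebesgue measure and give each agent half of every good plus her score. With $d=d(p,q)$, this reads
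$$
\begin{aligned}
M_1^*(p,q)&=\tfrac12+d\,(e_{p,q}-q\cdot e_{p,q})-\tfrac12d^2,\\
M_2^*(p,q)&=\tfrac12+d\,(e_{q,p}-p\cdot e_{q,p})-\tfrac12d^2.
\end{aligned} \tag{3.3}
$$
Here and below, scalars are added to every component of a vector.

**Theorem 3.2.** *For every number of goods, $M^*$ is a full strategyproof mechanism. At every profile,*
$$
u_1=u_2=\frac{1+d(p,q)^2}{2}.
$$

In particular, $M^*$ is envy-free, since each agent values her own bundle at $1/2$ or more. It can be evaluated with $O(m)$ arithmetic operations.

The fee $k$ acts as a random posted price, as in Hagerty and Rogerson (1987), and the cancellation in (3.2) resembles the budget balance of quadratic mechanisms in Groves and Loeb (1975). What matters here is that the traded bundle need not be fixed in advance. Each agent chooses her favourite trade from a menu determined by the other, and the two choices always match.

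### 3.2 Impossibility results

The next theorem covers all strategyproof mechanisms, full or not.

**Theorem 3.3.** *Let $d_0\in(0,1)$ and $\varepsilon>0$. If $m$ is sufficiently large, then for every strategyproof mechanism with two agents and $m$ goods there is a mirror profile $(p,q)$ with*
$$
|d(p,q)-d_0|\le\varepsilon\qquad\text{and}\qquad u_1+u_2\le1+d_0^2+\varepsilon.
$$

We outline the argument, which is carried out in Appendix A.1. One may assume that the mechanism treats agents and goods symmetrically. At a mirror profile, the bundle of one agent then determines that of the other.

We spread the valuation $q$ evenly over many orders of magnitude, so that rescaling a part of $q$ is almost the same as permuting the goods. Similar vectors underlie the embezzling states of van Dam and Hayden (2003). With this $q$ held fixed, the first agent alone can move through mirror profiles whose distance $d$ runs from $d_0$ to almost $1$.

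Along a suitable path, incentives and feasibility force a discrete version of
$$
u'(d)\ge\frac{2}{d}\Big(u(d)-\frac12\Big)
$$
on her utility. So $(u(d)-\frac12)/d^2$ cannot decrease, and it is at most $\frac12$ at $d=1$.

The two theorems settle the problem for several notions of welfare at once. Call $W\colon[0,1]^2\to[0,1]$ a *welfare function* if
$$
\min(u_1,u_2)\le W(u_1,u_2)\le\tfrac12(u_1+u_2).
$$
Examples are the average, the geometric mean (Nash welfare) and the minimum (egalitarian welfare). The *$W$-ratio* of a mechanism is the infimum, over profiles, of $W(u_1,u_2)$ divided by the supremum of $W$ over all allocations.

**Corollary 3.4.** *Let $W$ be a welfare function. The $W$-ratio of $M^*$ is at least $2\sqrt2-2$ for every $m$. For each $c>2\sqrt2-2$ and all sufficiently large $m$, no strategyproof mechanism has $W$-ratio $c$ or more. In particular,*
$$
\rho(2)=\rho^{\rm full}(2)=2\sqrt2-2.
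$$

Thus discarding goods, on which the earlier guarantees above $1/2$ relied, brings no advantage when the number of goods is unrestricted.

## 4 Mechanisms for many agents

For many agents we again use the trades (3.1), now without a fee. The opponent is replaced by a price vector learned from other agents. Let $n\ge8$ and put
$$
T=\lceil n^{5/6}\rceil,\qquad c=\frac{2\sqrt n}{T}\le1,\qquad\eta=\frac1{\sqrt c},\qquad L=1+\log T,\qquad\theta=5\sqrt c\,L^2.
$$
Draw a sequence $i_1,\dots,i_T$ of distinct agents uniformly at random. Let $q_1$ be the uniform valuation, and do the following for $t=1,\dots,T$.

1. By a fixed rule, choose a maximiser $z_t$ of $(p_{i_t}-q_t)\cdot z$ over $\{z\in[0,c]^m: q_t\cdot z\le1/T\}$ that vanishes wherever $p_{i_t}\le q_t$.
2. Assign to agent $i_t$ the non-negative vector $b_t=1/T+V_{q_t}(0,z_t,\cdot)=1/T+z_t-q_t\cdot z_t$.
3. Update the prices to the probability vector
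$$
q_{t+1}(y)=\Big(1-\frac1T\Big)q_t(y)\,\frac{1+\eta z_t(y)}{1+\eta\,q_t\cdot z_t}+\frac1T\,p_{i_t}(y). \tag{4.1}
$$

The mechanism averages over the sequence and rescales:
$$
M_i=\frac1{1+\theta}\,\mathbf E\sum_{t=1}^T\mathbf 1\{i_t=i\}\,b_t. \tag{4.2}
$$

**Theorem 4.1.**

*(i) For $n\ge8$ and every $m$, formula (4.2) defines a strategyproof mechanism with ratio at least*
$$
\frac{2\big(\sqrt{n-T+2}-1\big)}{(1+\theta)\,n}.
$$

*(ii) For $1\le m\le n$, we have $\rho(n,m)\le\dfrac1m+\dfrac m{n-m+1}$.*

*(iii) Both $\sqrt n\,\rho(n)$ and $\sqrt n\,\rho^{\rm full}(n)$ converge to $2$.*

Multiplicative price updates are standard in online allocation, and (4.1) is a variant of the fixed-share rule of Herbster and Warmuth (1998). The usual analysis would lose a term in $\log m$. We avoid it by mixing in the reported valuations and counting records.

Part (ii) is a short argument in the spirit of Han et al. (2011). It uses the standard example for the price of proportionality, for which the optimal ratio is also $(2+o(1))/\sqrt n$; see Bertsimas et al. (2011) and Caragiannis et al. (2012). To first order, strategyproofness therefore costs exactly as much welfare as guaranteeing each agent a utility of $1/n$.

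## 5 Examples

### 5.1 Three goods

Let $p=(0.6,0.3,0.1)$ and $q=(0.2,0.2,0.6)$. Then $e_{p,q}=(1,1,0)$ and $d=0.5$, so
$$
M_1^*=(0.675,\,0.675,\,0.175),\qquad M_2^*=(0.325,\,0.325,\,0.825).
$$
Each agent has utility $0.625$. The optimal total is $1.5$.

### 5.2 A contest between two forecasters

Read the goods as outcomes, $p$ and $q$ as beliefs, and $M_i(y)$ as the probability that forecaster $i$ wins a prize when $y$ occurs. For two outcomes, let $p=(a,1-a)$, $q=(b,1-b)$ and $e=(1,0)$. Then (3.3) becomes
$$
M_1^*=\tfrac12+\tfrac12\big((e-b)^2-(e-a)^2\big).
$$
This is the Brier score lottery of Witkowski et al. (2023), which builds on Kilgour and Gerchak (2004). So $M^*$ reduces to a known mechanism when $m=2$.

For larger outcome spaces, $M^*$ holds this lottery on an event about which the forecasters disagree most. By Theorem 3.2, selecting the event from the reports does not disturb the incentives. A forecaster whose belief is correct wins with probability $(1+d^2)/2$, however large the outcome space is.

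## 6 Discussion

We have determined the optimal ratio for an unrestricted number of goods, exactly for two agents and to first order for many agents. Three questions remain.

**A fixed number of goods.** The proof of Theorem 3.3 passes to a limit. It gives neither the value of $\rho(2,m)$ for a given $m$ nor a rate of convergence. Cheung's mechanism shows that $\rho(2,2)$ exceeds the limit.

**A fixed number of agents.** We do not know $\rho(n)$ for any $n\ge3$, nor whether it equals $\rho^{\rm full}(n)$.

**Computation.** The mechanism (4.2) averages over exponentially many sequences, and a single sequence need not respect the supply. We do not claim that it can be evaluated in polynomial time.

## A Appendix

### A.1 Proofs of Section 3

**Proof of Proposition 3.1.** (i) By (2.1),
$$
\bar S_{q,\pi}(A,e,p)=\int_A\big((p-q)\cdot e-k\big)\,\pi(\mathrm dk)\le\int_A(d-k)\,\pi(\mathrm dk)\le\int_{[0,d]}(d-k)\,\pi(\mathrm dk).
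$$
Equality holds for $A=[0,d]$ and $e=e_{p,q}$.

(ii) Since $e_{q,p}=1-e_{p,q}$, we have $V_q(k,e_{p,q},y)+V_p(k,e_{q,p},y)=d-2k$. Now integrate.

(iii) Lebesgue measure clearly makes the integral vanish. Conversely, put $\Psi(d)=\int_0^d\pi([0,s])\,\mathrm ds$. The integral equals $2\Psi(d)-d\,\pi([0,d])$. If it vanishes identically, then $d\mapsto\pi([0,d])$ is continuous on $(0,1]$, and $d\,\Psi'(d)=2\Psi(d)$ there. Hence $\Psi(d)$ is proportional to $d^2$, and $\pi([0,d])$ is proportional to $d$. ∎

**Proof of Theorem 3.2.** Proposition 3.1(ii) gives $M_1^*+M_2^*=1$. Since $q\cdot e_{p,q}=p\cdot e_{p,q}-d\le1-d$,
$$
M_1^*\ge\tfrac12-d(1-d)-\tfrac12d^2=\tfrac12(1-d)^2\ge0.
$$
The same holds for $M_2^*$, so $M^*$ is a full mechanism.

If the first agent has valuation $p$ and reports $p'$, her utility is
$$
\tfrac12+\bar S_{q,\pi}\big([0,d(p',q)],e_{p',q},p\big).
$$
By Proposition 3.1(i), this is maximal at $p'=p$, where it equals $\frac12+\int_0^d(d-k)\,\mathrm dk=\frac12(1+d^2)$. The argument for the second agent is symmetric. ∎

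The proof of Theorem 3.3 needs two lemmas. The first replaces mirror profiles by the distributions of their likelihood ratios $p/q$ under $q$.

A *reciprocal law* is a finitely supported probability distribution $\mu$ on the positive rationals, with rational masses, such that $\mu(1/\lambda)=\lambda\mu(\lambda)$ for all $\lambda$. It satisfies $\sum_\lambda\lambda\mu(\lambda)=1$. We put
$$
D(\mu)=\sum_\lambda(\lambda-1)^+\mu(\lambda)\in[0,1].
$$

**Lemma A.1.** *Fix $d_0$, $\varepsilon$ and $C$. Suppose that, for infinitely many $m$, some strategyproof mechanism satisfies $u_1+u_2\ge C$ at all mirror profiles with $|d(p,q)-d_0|\le\varepsilon$. Let $\mathcal L$ be a finite set of reciprocal laws. Then there are functions $X^\mu\colon\operatorname{supp}\mu\to[0,1]$, $\mu\in\mathcal L$, such that, with*
$$
U(\mu)=\sum_\lambda\mu(\lambda)\,\lambda\,X^\mu(\lambda),
$$
*the following hold for all $\mu,\mu'\in\mathcal L$.*

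*(a) $X^\mu(\lambda)+X^\mu(1/\lambda)\le1$ for all $\lambda\in\operatorname{supp}\mu$.*

*(b) If $|D(\mu)-d_0|<\varepsilon$, then $2U(\mu)\ge C$.*

*(c) For every coupling $\gamma$ of $\mu$ and $\mu'$,*
$$
U(\mu')-U(\mu)\ge\sum_{\lambda,\lambda'}\gamma(\lambda,\lambda')\,(\lambda'-\lambda)\,X^\mu(\lambda).
$$

*(d) $X^\mu$ is non-decreasing.*

**Proof.** *Step 1: symmetrisation.* Padding with zeros preserves mirror profiles and their distances, so the hypothesis holds for every $m$. Average each mechanism over all relabellings of the goods and of the two agents. Relabelling preserves the set of mirror profiles at a given distance, so the hypothesis still holds. We may therefore assume that
$$
M_1(p,q)=x(p,q),\qquad M_2(p,q)=x(q,p),\qquad x(p\circ\sigma,q\circ\sigma)=x(p,q)\circ\sigma
$$
for all permutations $\sigma$. At a mirror profile $p=q\circ s$ we obtain $M_2=M_1\circ s$, and thus
$$
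x(p,q)+x(p,q)\circ s\le1,\qquad u_1=u_2. \tag{A.1}
$$

*Step 2: the second agent's valuation.* Let $Z$ be the union of the supports of the laws in $\mathcal L$. Let $P$ be the product of the primes occurring in the numerators and denominators of elements of $Z$, and let $F_j$ be the set of positive divisors of $P^j$.

In terms of prime exponents, $F_j$ is a cube of side $j+1$, and division by $\lambda\in Z$ is a fixed translation. Hence
$$
\frac{|\{\ell\in F_j:\ell/\lambda\notin F_j\}|}{|F_j|}\longrightarrow0\qquad(j\to\infty). \tag{A.2}
$$

The couplings of two laws in $\mathcal L$ form a polytope with rational vertices. Choose an integer $N\ge1$ such that $N\gamma$ is integral for every vertex $\gamma$ of each of these finitely many polytopes. Then $N\mu$ is integral for all $\mu\in\mathcal L$.

The goods form disjoint layers $B_\ell$, $\ell\in F_j$, with $|B_\ell|=N\ell$. Set
$$
q(y)=\frac1{N\ell\,|F_j|},\qquad y\in B_\ell.
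$$
Each layer has $q$-mass $1/|F_j|$.

*Step 3: the first agent's valuations.* A *$\mu$-labelling* splits each layer $B_\ell$ into cells $B_{\ell,\lambda}$, $\lambda\in\operatorname{supp}\mu$, of sizes $N\ell\mu(\lambda)$. Call a cell *regular* if $\ell/\lambda\in F_j$. In that case its partner $B_{\ell/\lambda,1/\lambda}$ is also regular, and it has the same size because $\mu$ is reciprocal.

Let $s$ be an involution that exchanges partner cells for $\lambda\ne1$ and fixes all other goods. Put $p=q\circ s$. Then $(p,q)$ is a mirror profile, with $p=\lambda q$ on each regular cell $B_{\ell,\lambda}$ and $p=q$ on the other cells.

Any two $\mu$-labellings differ by a permutation within layers. By Step 1, the utility $U_j(\mu)=p\cdot x(p,q)$ therefore does not depend on the labelling. Also by Step 1, $x(p,q)$ takes a constant value $x_{\ell,\lambda}$ on each cell. Fix one labelling for each $\mu$ and put
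$$
X_j^\mu(\lambda)=\frac1{|F_j|}\sum_{\ell\in F_j}x_{\ell,\lambda}.
$$
Pass to a subsequence of $j$ along which these finitely many numbers converge, and call the limits $X^\mu(\lambda)$. Since $Z$ is finite, (A.2) gives $U_j(\mu)\to U(\mu)$ and $d(p,q)\to D(\mu)$.

*Step 4: the four properties.* By (A.1), $x_{\ell,\lambda}+x_{\ell/\lambda,1/\lambda}\le1$ for regular cells. Averaging over $\ell$ and using (A.2) proves (a). If $|D(\mu)-d_0|<\varepsilon$, then the hypothesis and (A.1) give $2U_j(\mu)\ge C$ for large $j$. This proves (b).

The inequality in (c) is linear in $\gamma$, so it suffices to consider a vertex. Split each cell $B_{\ell,\lambda}$ of the fixed $\mu$-labelling into pieces of sizes $N\ell\gamma(\lambda,\lambda')$, and give these pieces the labels $\lambda'$. The result is a $\mu'$-labelling. Let $p'$ be its valuation. An agent with valuation $p'$ does not gain by reporting $p$, so
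$$
U_j(\mu')\ge p'\cdot x(p,q)=\sum_{\lambda,\lambda'}\gamma(\lambda,\lambda')\,\lambda'\,X_j^\mu(\lambda)+o(1),
$$
again by (A.2). Passing to the limit and subtracting $U(\mu)$ gives (c).

Finally, take $\mu'=\mu$ in (c), with a coupling that exchanges a small mass between two support points $\lambda<\lambda'$ and moves nothing else. We get $0\ge(\lambda'-\lambda)\big(X^\mu(\lambda)-X^\mu(\lambda')\big)$, which is (d). ∎

The second lemma constructs the path along which the utility must grow.

**Lemma A.2.** *For $d_0\in(0,1)$ and $\varepsilon>0$, there is a finite set $\mathcal L$ of reciprocal laws and a law $\mu\in\mathcal L$ with $|D(\mu)-d_0|<\varepsilon$ such that properties (a), (c) and (d) of Lemma A.1 imply $2U(\mu)<1+d_0^2+\varepsilon$.*

**Proof.** *Step 1: the laws.* Choose rationals $0<t_0<t_1<1$ and $\kappa\in(0,1)$ with
$$
|t_0-d_0|+\kappa<\varepsilon,\qquad2\kappa+(t_0/t_1)^2<d_0^2+\varepsilon.
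$$
For rational $t\in[t_0,t_1]$, put $\Lambda_t=(1+t)/(1-t)$. Let $\beta_t$ have mass $(1-t)/2$ at $\Lambda_t$ and mass $(1+t)/2$ at $1/\Lambda_t$. This law is reciprocal, and $D(\beta_t)=t$.

Let $G$ be a finite set of positive rationals that contains $1$, is closed under inversion, and meets every open subinterval of $[1/\Lambda_{t_1},\Lambda_{t_1}]$ of length $\kappa$. The law $\nu$ on $G$ with masses proportional to $1/(1+\lambda)$ is reciprocal. So is
$$
\mu_t=(1-\kappa)\beta_t+\kappa\nu,
$$
and $|D(\mu_t)-t|\le\kappa$.

Choose an integer $K$ such that $Kt_0$ and $Kt_1$ are integers and, with $h=1/(2K)$,
$$
4h\le\kappa,\qquad h\le\kappa\min_G\nu,\qquad2\kappa+\frac{t_0(t_0+1/K)}{t_1(t_1+1/K)}<d_0^2+\varepsilon. \tag{A.3}
$$
Set $\mathcal L=\{\mu_{i/K}:Kt_0\le i\le Kt_1\}$ and $\mu=\mu_{t_0}$.

*Step 2: a coupling of consecutive laws.* Fix $t=i/K\in[t_0,t_1)$ and $t'=t+2h$. Write
$$
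a=\frac{1+t}2,\quad b=\frac{1-t}2,\quad a'=a+h,\quad b'=b-h,\quad\Lambda=\frac ab,\quad\Lambda'=\frac{a'}{b'}.
$$
Put $X=X^{\mu_t}$ and $X_+=X(\Lambda)$. Let
$$
\Lambda=\lambda_0>\lambda_1>\dots>\lambda_r>\lambda_{r+1}=1/\Lambda,
$$
where $\lambda_1,\dots,\lambda_r$ are the points of $G$ strictly between $1/\Lambda$ and $\Lambda$. This list is closed under inversion, and its gaps are at most $\kappa$.

Transport $\mu_t$ to $\mu_{t'}$ by moving the following masses, each multiplied by $1-\kappa$:

- $b'$ from $\Lambda$ to $\Lambda'$;
- $a$ from $1/\Lambda$ to $1/\Lambda'$;
- $h$ from $\lambda_j$ to $\lambda_{j+1}$, for $0\le j<r$;
- $h$ from $\lambda_r$ to $1/\Lambda'$.

All other mass stays in place. Each intermediate point receives as much as it sends, and by (A.3) it has enough mass to send. So this is a coupling.

We have $\Lambda'-\Lambda=h/(bb')$ and $1/\Lambda-1/\Lambda'=h/(aa')$. Moreover, $1/b=1+\Lambda$, $1/a'\le1/a=1+1/\Lambda$, and $aa'\ge1/4$. Property (c) thus yields
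$$
\frac{U(\mu_{t'})-U(\mu_t)}{(1-\kappa)h}\ge(1+\Lambda)X_+-\Big(1+\frac1\Lambda\Big)X(1/\Lambda)-\Sigma-4h, \tag{A.4}
$$
where $\Sigma=\sum_{j=0}^r(\lambda_j-\lambda_{j+1})X(\lambda_j)$.

*Step 3: a bound for $\Sigma$.* Define $\xi(\lambda)=X(\lambda_{j+1})$ for $\lambda_{j+1}<\lambda<\lambda_j$. By (d) and the bound on the gaps,
$$
\xi\le X_+,\qquad\Sigma\le\kappa+\int_{1/\Lambda}^\Lambda\xi(\lambda)\,\mathrm d\lambda.
$$
For $\lambda_{j+1}<\lambda<\lambda_j$ we have $\xi(1/\lambda)=X(1/\lambda_j)$. So (a) and (d) give $\xi(\lambda)+\xi(1/\lambda)\le1$. Substituting $\lambda\mapsto1/\lambda$ on $(1/\Lambda,1)$, we find
$$
\begin{aligned}
\int_{1/\Lambda}^\Lambda\xi(\lambda)\,\mathrm d\lambda
&=\int_1^\Lambda\Big[(1-\lambda^{-2})\,\xi(\lambda)+\lambda^{-2}\big(\xi(\lambda)+\xi(1/\lambda)\big)\Big]\mathrm d\lambda\\
&\le\Big(\Lambda-2+\frac1\Lambda\Big)X_++1-\frac1\Lambda.
\end{aligned}
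$$
Insert this in (A.4), and use $X(1/\Lambda)\le1-X_+$ and $4h\le\kappa$. All terms involving $\Lambda$ cancel, leaving
$$
U(\mu_{t'})-U(\mu_t)\ge4h(1-\kappa)\Big(X_+-\frac12\Big)-2\kappa h. \tag{A.5}
$$

*Step 4: the recursion.* By (a) and $\sum_\lambda\lambda\nu(\lambda)=1$,
$$
U(\mu_t)\le(1-\kappa)\big(aX_++b(1-X_+)\big)+\kappa=\frac12+\frac\kappa2+(1-\kappa)\,t\Big(X_+-\frac12\Big).
$$
Put $f_i=U(\mu_{i/K})-\frac12-\kappa$. The last inequality, (A.5) and $t\le1$ give
$$
f_{i+1}-f_i\ge\frac{4h}t\Big(f_i+\frac\kappa2\Big)-2\kappa h\ge\frac{4h}tf_i=\frac2if_i.
$$
Hence $f_i/(i(i+1))$ is non-decreasing in $i$. Since $U\le1$, we have $f_{Kt_1}\le\frac12$. Therefore
$$
2U(\mu_{t_0})=1+2\kappa+2f_{Kt_0}\le1+2\kappa+\frac{t_0(t_0+1/K)}{t_1(t_1+1/K)},
$$
and (A.3) completes the proof. ∎

**Proof of Theorem 3.3.** If the assertion fails for infinitely many $m$, then Lemma A.1 applies with $C=1+d_0^2+\varepsilon$. For the set $\mathcal L$ and the law $\mu$ of Lemma A.2, property (b) gives $2U(\mu)\ge C$. This contradicts Lemma A.2. ∎

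**Proof of Corollary 3.4.** At a profile with distance $d$, every allocation has $W\le(1+d)/2$, while $M^*$ has $W=(1+d^2)/2$. The first claim follows from
$$
1+d^2-(2\sqrt2-2)(1+d)=\big(d-(\sqrt2-1)\big)^2\ge0.
$$
At a mirror profile the value $W=(1+d)/2$ is attainable, as noted after Definition 2.2. Apply Theorem 3.3 with $d_0=\sqrt2-1$ and small $\varepsilon$. For large $m$, every strategyproof mechanism has $W$-ratio at most $(1+d_0^2+\varepsilon)/(1+d_0-\varepsilon)$. This tends to $2\sqrt2-2$ as $\varepsilon\to0$. ∎

### A.2 Proofs of Section 4

**Proof of Theorem 4.1.** (i) *Strategyproofness.* Fix the sequence $i_1,\dots,i_T$. An agent occurs in it at most once, and $q_t$ depends only on the reports of $i_1,\dots,i_{t-1}$. So the set from which $z_t$ is chosen does not depend on the report of $i_t$. Her utility from $b_t$ is $1/T+(p_{i_t}-q_t)\cdot z_t$, and a truthful report maximises it over that set. Averaging and scaling preserve this property.

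*Feasibility.* Fix a good $y$. Call $t$ a *record* if $p_{i_t}(y)>p_{i_s}(y)$ for all $s<t$, and let $R\ge1$ be the number of records. By exchangeability, $t$ is a record with probability at most $1/t$. Hence $\mathbf ER\le L$.

The records cut $\{1,\dots,T\}$ into $R$ intervals, each starting with a record. Consider such an interval $I$, with first element $s$. We claim that
$$
\sum_{\tau\in I}z_\tau(y)\le2c+(1+\sqrt c)\Big(\sqrt c\,L+\sum_{\tau\in I}q_\tau\cdot z_\tau\Big). \tag{A.6}
$$
This is clear if $z_\tau(y)=0$ for all $\tau\in I\setminus\{s\}$. Otherwise let $t>s$ be the last element of $I$ with $z_t(y)>0$. Then $q_t(y)<p_{i_t}(y)\le p_{i_s}(y)$. On the other hand, (4.1) and $(1-1/T)^{T-1}\ge1/\mathrm e$ give
$$
q_t(y)\ge\frac{p_{i_s}(y)}{\mathrm eT}\prod_{s<\tau<t}\frac{1+\eta z_\tau(y)}{1+\eta\,q_\tau\cdot z_\tau}.
$$
Consequently,
$$
\sum_{s<\tau<t}\log\big(1+\eta z_\tau(y)\big)\le L+\eta\sum_{s<\tau<t}q_\tau\cdot z_\tau.
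$$
Now use $\log(1+v)\ge v/(1+\sqrt c)$ for $0\le v\le\eta c=\sqrt c$. Adding the terms for $s$ and $t$, each at most $c$, proves (A.6).

Sum (A.6) over the intervals. Since $\sum_tq_t\cdot z_t\le1$, $c\le1$ and $R,L\ge1$, we obtain
$$
\sum_{t=1}^Tb_t(y)=1+\sum_{t=1}^T\big(z_t(y)-q_t\cdot z_t\big)\le1+\sqrt c+R\big(2c+2\sqrt c\,L\big)\le1+5\sqrt c\,LR.
$$
The expectation is at most $1+\theta$, so $\sum_iM_i(y)\le1$.

*Welfare.* Partition the goods into sets $E_1,\dots,E_n$ such that agent $i$ has a highest valuation for each good in $E_i$. Put $w_i=p_i(E_i)\le1$, so that $\sum_iw_i=\mathrm{OPT}$. Let $A=\sqrt{n-T+2}-1$. Then $0<A\le\sqrt n$ and $A^2+2A=n-T+1$.

At step $t$, put $\sigma=q_t(E_{i_t})$ and $\zeta=(2A-A^2\sigma)^+$. We have $\zeta\le2A\le cT$ and $\zeta\sigma\le1$. So $z=(\zeta/T)\mathbf 1_{E_{i_t}}$ is an admissible choice, and
$$
T\,p_{i_t}\cdot b_t\ge1+\zeta(w_{i_t}-\sigma)\ge1+2Aw_{i_t}-(A^2+2A)\sigma.
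$$
Given the earlier steps, $q_t$ is fixed and $i_t$ is uniform on $n-t+1$ agents, whose sets $E_i$ are disjoint. Thus $\mathbf E\sigma\le1/(n-T+1)$. Also, $\mathbf Ew_{i_t}=\mathrm{OPT}/n$. It follows that
$$
T\,\mathbf E[p_{i_t}\cdot b_t]\ge\frac{2A}{n}\,\mathrm{OPT}.
$$
Summing over $t$ and dividing by $T(1+\theta)$ proves (i).

(ii) Averaging over relabellings of the agents does not decrease the ratio. So we may assume that agents with equal reports receive equal bundles.

Consider the profile in which agent $i\le m$ values only good $i$ and all other agents have the uniform valuation. Here $\mathrm{OPT}=m$. Let $s_i$ be the share of good $i$ that agent $i\le m$ receives.

If the valuation of agent $i$ were uniform instead, there would be $n-m+1$ uniform agents, each with utility at most $1/(n-m+1)$. She could obtain at least $s_i/m$ by reporting her original valuation. Hence $s_i\le m/(n-m+1)$.

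At the original profile, the uniform agents have total utility at most $1$. The welfare is therefore at most $1+m^2/(n-m+1)$, which proves (ii).

(iii) Since $T/n\to0$ and $\theta\to0$, part (i) gives $\liminf\sqrt n\,\rho(n)\ge2$. Part (ii) with $m=\lceil\sqrt n\rceil$ gives $\limsup\sqrt n\,\rho(n)\le2$.

To obtain a full mechanism, we use a residual claimant as in Green and Laffont (1979). For each $j$, run a strategyproof mechanism on the agents other than $j$ and give all remaining goods to $j$. Then average over $j$. The result is full and strategyproof. Without agent $j$, the optimum is at least $\mathrm{OPT}-w_j$. Therefore
$$
\Big(1-\frac1n\Big)\rho(n-1)\le\rho^{\rm full}(n)\le\rho(n),
$$
and the claim follows. ∎
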